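\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Torelli's theorem for supercurves]{Torelli's theorem, Jacobi inversion, and theta divisors for supercurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

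\begin{abstract}
We prove a Torelli theorem for complex supercurves of dimension $1|q$ over a finite-dimensional local supercommutative $\C$-algebra. A supercurve with very ample Berezinian is determined by its Jacobian and the locus of effective divisor classes of any one positive degree below the canonical degree. With generalized Jacobians in place of Jacobians, the theorem applies to every supercurve. The proof reads off the ideal of the canonical model from a Legendre transform of that locus. For $q\ge2$ we also solve the generic Jacobi inversion problem when the conormal bundle is general: in genus $g$, with conormal degree $-e$, the inversion degree is $g+\max(0,\lfloor e/2\rfloor)$. For even $e\ge\max(q,3)$ and $g\ge1$, the effective classes one degree lower form a theta divisor, and for even $q$ any open piece of it determines the supercurve. Finally, we answer a question of Bergvelt and Rabin by constructing $1|1$ supercurves whose Jacobians are not projective.
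\end{abstract}
\maketitle

\section{Introduction}

The classical theory of the Jacobian of a Riemann surface rests on four theorems. Abel's describes the fibres of the map from divisors to the Jacobian. Jacobi's says in which degrees the effective divisors fill the Jacobian, Riemann's identifies their image one degree earlier with the theta divisor, and Torelli's recovers the curve from that image. Rothstein and Rabin \cite{RR} proved the first of these for a supercurve $X$ of dimension $1|q$ over a thick superpoint $\Spec B$, where $B$ is a finite-dimensional local supercommutative $\C$-algebra. They left the second open, observing that the answer should involve both the genus $g$ of the reduced curve and the degree of its conormal bundle $E$. In this paper we take up the remaining three.\footnote{Modules are $\Z_2$-graded, and isomorphisms preserve parity. Line bundles have rank $1|0$, and polynomial rings are supercommutative. We write $h^i$ for the total dimension over $\C$ of a cohomology group.}

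Write $\K$ for the Berezinian sheaf, and $W_n$ for the locus of classes of effective divisors of degree $n$, regarded as a functor on thick superpoints over $B$. Our main result, Corollary \ref{cor:torelli}, is the following. \emph{If $X$ and $X'$ have very ample Berezinians and $0<n<\deg\K$, then every isomorphism $\Jac(X)\to\Jac(X')$ that carries $W_n$ to a translate of $W'_n$ is, up to sign, induced by a unique isomorphism $X\to X'$.} There is no restriction on $q$ or $B$, and $X$ need not be split or projected, so the odd moduli are recovered along with the even ones. Very ampleness is the analogue of being non-hyperelliptic. It holds, for example, whenever $q\ge2$ and $E$ is semistable of degree at most $-3$. We prove the theorem for generalized Jacobians as well. With a modulus of large degree it then applies to every supercurve, including those underlying super Riemann surfaces.

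Put $e=-\deg E$, and let $n_{gen}(X)$ be the least degree in which a generic divisor is equivalent to an effective one. For $q\ge2$ we show in Theorem \ref{thm:jacobi} that
$$n_{gen}(X)\ge g+\max(0,\lfloor e/2\rfloor),$$
\emph{with equality if $E$ is general, or semistable of rank two, or semistable of slope at most $-8g$.} Suppose that $E$ is of one of these kinds, that $g\ge1$, and that $e\ge\max(q,3)$ is even. Then the effective classes of degree $g-1+e/2$ form a divisor, and for even $q$ an arbitrarily small smooth piece of it already determines $X$ (Theorem \ref{thm:theta}). For odd $q$ we obtain this last, local statement only in lower degrees.

Divisors and Jacobians of $1|1$ supercurves were studied in \cite{DHS,T,BR}, and Picard superschemes were constructed in \cite{BHP}. We know of no earlier Torelli theorem for supercurves. The period map of super Riemann surfaces factors through the bosonic quotient of their moduli space \cite{CV}, so it cannot detect a deformation over one odd parameter. Nor can the theorem be phrased in terms of polarizations. Bergvelt and Rabin \cite{BR} asked whether the Jacobians of their generic SKP curves are always projective, and we show in Theorem \ref{thm:nonproj} that they need not be.

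The idea of recovering a curve from the tangent spaces of its theta divisor goes back to Lie and Wirtinger (see \cite{L,ACSS}) and to Andreotti \cite{A}, whose argument was recently extended to nodal curves in \cite{APP}. Martens \cite{M} proved the classical theorem for the lower loci $W_n$. Andreotti uses the branch locus of the Gauss map. We instead invert the Gauss map near one point, which amounts to a Legendre transform. The Taylor coefficients of the inverse are residues, as in the classical calculus of Abel sums \cite{G}. They define a linear functional on a polynomial ring, and the largest ideal in its kernel is the ideal of the canonical model, in the manner of Macaulay's inverse systems. Nilpotents cause no difficulty in this argument.

\section{The Jacobian}

As in \cite{RR}, a supercurve $X$ over $B$ is a smooth connected projective complex curve $C$ with a sheaf $\O$ of $B$-algebras locally isomorphic to $B[\theta_1,\dots,\theta_q]\otimes\O_C$. A \emph{test algebra} is a finite-dimensional local supercommutative $B$-algebra $R$, and $X_R$ is obtained by extension of scalars. A bar denotes extension to the residue field $\C$. Let $\J$ be the nilpotent ideal of $\O_{\bar X}$. The \emph{conormal bundle} is $E=\J/\J^2$. Throughout,
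$$g=g(C),\qquad e=-\deg E,\qquad d=g-1+e/2 .$$
Degrees are measured on $C$. Divisors are Cartier divisors, and $|D|$ is the support of $D$. An effective divisor has local equations that are even, regular and not nilpotent. A meromorphic section of a line bundle is determined by its germ at any point.

Let $\K$ be the Berezinian sheaf, with its parity chosen so that it has rank $1|0$. Its restriction to $C$ is $K_C\otimes\det E^{-1}$, of degree $2d$. The residue of a meromorphic section of $\K$ is its coefficient of $z^{-1}\theta_1\cdots\theta_q$ in local coordinates. We use Serre duality in the form proved in \cite[\S2]{RR}. The residues of a meromorphic section of $\K$ sum to zero, and for each line bundle $\L$ the residue pairing, which has parity $q$, identifies $H^0(\K\otimes\L^{-1})$ with the $B$-dual of $H^1(\L)$.

\begin{Lem}\label{lem:sep}
Let $Z\subset C$ be finite and nonempty, let $U=C\setminus Z$, and for each $p\in Z$ let $\xi_p$ be a meromorphic section of $\K$. If $\sum_{p\in Z}\res_p(u\xi_p)=0$ for all $u\in\O(U)$, then the $\xi_p$ are all equal, and they are regular on $U$.
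\end{Lem}

\begin{proof}
Fix $p_0\in Z$ and put $\xi=\xi_{p_0}$. Subtracting the residue theorem for $u\xi$ gives
$$\sum_{p\in Z\setminus p_0}\res_p\big(u(\xi_p-\xi)\big)=\sum_{p\in U}\res_p(u\xi).$$
The part of $X$ over $C\setminus p_0$ is affine. We may therefore prescribe, independently and to any order, a Laurent expansion of $u$ at each point of $Z\setminus p_0$ and a Taylor expansion at each pole of $\xi$ in $U$. Testing against the monomials $z^k\theta^\alpha$, at one point at a time, gives both assertions.
\end{proof}

Fix an effective divisor $M$ on $X$, the \emph{modulus}. The main case is $M=0$, and we then omit it from the notation. Put
$$\g=H^1(X,\O(-M)),\qquad V=H^0(X,\K(M)).$$
For a finite set $I$ disjoint from $|M|$ and a meromorphic function $u$, let $[u]_I\in\g$ be the class of the r\'epartition equal to $u$ on $I$ and to $0$ elsewhere. Its pairing with $\omega\in V$ is $\sum_{p\in I}\res_p(u\omega)$.

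Let $\Pic^n(X_R,M)$ be the set of classes of line bundles of degree $n$ on $X_R$ trivialized along $M$. A divisor $D$ disjoint from $M$ has a class $[D]$. The classes of the effective ones are called \emph{effective}, and they form a subset $W_n(R)\subset\Pic^n(X_R,M)$.

Since $H^1$ is the top cohomology, it commutes with extension of scalars. The exponential sequence in the complex topology therefore gives
$$\Pic^0(X_R,M)=(\g\otimes_BR)_\ev/\Gamma ,$$
where $\Gamma$ is the image of $H^1_c(C\setminus|M|,2\pi i\Z)$ in $\g$. This functor of $R$ is the \emph{Jacobian} $\Jac(X,M)$. An \emph{isomorphism of Jacobians} is a $B$-linear isomorphism $\g\to\g'$ that carries $\Gamma$ onto $\Gamma'$. If $M=0$ and $H^0(\bar X,\O)=\C$, then $\g$ and $V$ are free and commute with extension of scalars. In that case $\Jac(X)$ is a Lie supergroup over $B$, and it is the Jacobian of \cite{RR}.

If $R=R_0\oplus N$, with $R_0$ a $B$-subalgebra and $N$ a nilpotent ideal, then
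\begin{equation}\label{eq:split}
\Pic(X_R,M)=\Pic(X_{R_0},M)\oplus(\g\otimes_BN)_\ev .
\end{equation}
Multiplying the local equations of a divisor by $\exp(r_p)$, where $r$ is a finitely supported even r\'epartition with coefficients in $N$, adds the class of $r$ in the second summand.

We call $\K(M)$ \emph{very ample} if $V$ defines a closed embedding of $X$ in a projective superspace over $B$.

\begin{Lem}\label{lem:ample}
The sheaf $\K(M)$ is very ample if $\deg M$ is sufficiently large. The sheaf $\K$ is very ample, and $H^0(\bar X,\O)=\C$, in each of the following cases:
\begin{enumerate}
\item $q\ge2$, $E$ is semistable and $e\ge3$;
\item $q=1$, $g\ge1$, and $H^0(C,E(x+y))=0$ for all $x,y\in C$.
\end{enumerate}
\end{Lem}

\begin{proof}
In all cases $H^0(\bar X,\O(-M))$ is $0$ or consists of constants, so $V$ commutes with extension of scalars and we may assume $B=\C$. Let $I_x$ be the ideal of a point $x\in C$. It suffices that $V$ surject onto $\K(M)/I_xI_y\K(M)$ for all $x,y$. For large $\deg M$ this follows from the vanishing of $H^1(I_xI_y\K(M))$.

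For $M=0$ we have $h^1(\K)=1$, so it is enough to show $h^1(I_xI_y\K)\le1$. This sheaf is filtered by the bundles $K_C\otimes\bigwedge^jE^*$, $0\le j\le q$, with the term $j=q$ twisted by $-x-y$ and, if $x=y$, the term $j=q-1$ twisted by $-x$. In both cases the term $j=0$ has $h^1=1$, and the others have $h^1=0$ by duality on $C$. In case (1) we use that exterior powers of $E$ are semistable.
\end{proof}

\section{Torelli's Theorem}

Let $(X,M)$ and $(X',M')$ be supercurves of dimension $1|q$ over $B$, each with a modulus. Primes denote objects attached to the second. Fix an isomorphism of Jacobians $\phi:\g\to\g'$, and let $\psi:V\to V'$ be its inverse transpose. After choosing as origins a class of degree $n$ on $X$ and a class of degree $n'$ on $X'$, we obtain from $\phi$ bijections
$$\Phi:\Pic^n(X_R,M)\to\Pic^{n'}(X'_R,M'),$$
natural in $R$. Let $\Omega\subset\Pic^n(\bar X,\bar M)$ be open in the complex topology. We say that $\Phi$ \emph{matches effective classes over $\Omega$} if, for every $R$ and every class $\L$ on $X_R$ with $\bar\L\in\Omega$, the class $\L$ is effective exactly when $\Phi(\L)$ is.

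\subsection{The span of a divisor}

Let $D$ be an effective divisor on $X_R$ disjoint from $M$. By Weierstrass division, $T_D=H^0(\O(D)/\O)$ is a free $R$-module of finite rank. There is an exact sequence
$$T_D\overset{\delta}{\longrightarrow}\g\otimes_BR\longrightarrow H^1(X_R,\O(D-M))\longrightarrow0 .$$
Call $\langle D\rangle=\delta(T_D)$ the \emph{span} of $D$. Its dimension over $\C$ depends only on the class of $D$. An element of $V\otimes_BR$ annihilates $\langle D\rangle$ if and only if it vanishes on $D$, as one sees by taking residues at one point at a time.

\begin{Lem}\label{lem:span}
Suppose that $\Phi$ matches effective classes over $\Omega$, and that $[\bar D]\in\Omega$. Then there is an effective divisor $D'$ on $X'_R$ with $[D']=\Phi[D]$ and $\langle D'\rangle=\phi\langle D\rangle$.
\end{Lem}

\begin{proof}
Let $N$ be a free $R$-module of finite rank, and make $R\oplus N$ a test algebra with $N^2=0$. The effective divisors over $R\oplus N$ that extend $D$ are obtained by multiplying its local equations by $1+y$, for $y\in(T_D\otimes_RN)_\ev$. The class of such a divisor is $[D]+\delta y$.

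Take $N=T_D^*$, and let $y$ be the identity of $T_D$. By hypothesis, $\Phi[D]+\phi\delta y$ is effective. Hence it equals $[D']+\delta'y'$ for some effective $D'$ on $X'_R$ and some $y'\in(T_{D'}\otimes_RN)_\ev=\operatorname{Hom}_R(T_D,T_{D'})$. By \eqref{eq:split}, we have $[D']=\Phi[D]$ and $\phi\circ\delta=\delta'\circ y'$. Thus $\phi\langle D\rangle\subset\langle D'\rangle$.

The same argument for $\Phi^{-1}$ gives an effective $D''$ with $[D'']=[D]$ and $\phi^{-1}\langle D'\rangle\subset\langle D''\rangle$. Since $\langle D''\rangle$ and $\langle D\rangle$ have the same dimension, both inclusions are equalities.
\end{proof}

\subsection{Reconstruction of the supercurve}

Call an effective divisor $D$ on $X$ a \emph{canonical summand} if some even section $\omega$ of $\K(M)$ has zero divisor $D+D^*$, where $D$ and $D^*$ are nonzero and effective, and $|D|$, $|D^*|$, $|M|$ are pairwise disjoint.

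\begin{Thm}\label{thm:torelli}
Assume that $\K(M)$ and $\K'(M')$ are very ample. Suppose that $\Phi$ matches effective classes over a neighborhood $\Omega$ of $[\bar D]$, for some canonical summand $D$. Then there is a unique isomorphism $f:X\to X'$ over $B$ such that $f(M)=M'$ and $\phi=\pm f_*$. The minus sign can occur only if $M=0$.
\end{Thm}

\begin{proof}
Let $\omega$ be as above and put $\omega'=\psi\omega$. By Bertini's theorem, a general element of $V_\ev$ restricts to a section on $C$ with simple zeros, none of them in $|M|$. The same is true on $X'$. When $\omega$ is perturbed, the part of its divisor near $|D|$ moves continuously. We may therefore assume that $\omega$ and $\omega'$ both have this property. Let $Z,Z'$ be their sets of zeros, let $U,U'$ be the complements, and put $I=|D|$. Then $I$ is a nonempty proper subset of $Z$.

Choose homogeneous generators $\eta_1,\dots,\eta_r$ of $V$, and put
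$$x_j=\eta_j/\omega\in\O(U),\qquad x'_j=\psi\eta_j/\omega'\in\O'(U').$$
Let $A$ be the polynomial ring over $B$ on $r$ variables of the same parities as the $\eta_j$. Substituting the $x_j$, or the $x_j'$, defines homomorphisms $\pi:A\to\O(U)$ and $\pi':A\to\O'(U')$. Both are surjective, by very ampleness.

We first show that there is a subset $I'\subset Z'$ such that
\begin{equation}\label{eq:moments}
\phi\,[\pi(P)]_I=[\pi'(P)]_{I'}\qquad\text{for all }P\in A .
\end{equation}
Let $R_k=B[t_1,\dots,t_r]/(t_1,\dots,t_r)^k$, where $t_j$ has the parity of $\eta_j$, and put $\eta=\sum t_j\eta_j$. Let $D_k$ be the part of the zero divisor of $\omega+\eta$ supported on $I$. Its local equations are those of $D$ multiplied by $1+\sum t_jx_j$, so
$$[D_k]=[D]+\Big[\log\Big(1+\sum t_jx_j\Big)\Big]_I .$$
Apply Lemma \ref{lem:span} to obtain $D'_k$. Since $\omega+\eta$ annihilates $\langle D_k\rangle$, the section $\omega'+\psi\eta$ annihilates $\langle D'_k\rangle$, and so vanishes on $D'_k$. The zeros of $\omega'$ on $C'$ are simple. Hence at each point of $|D'_k|$ the quotient of $\omega'+\psi\eta$ by a local equation of $D'_k$ is a unit. So $D'_k$ is the part of the zero divisor of $\omega'+\psi\eta$ supported on some subset $I'$ of $Z'$.

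One subset $I'$ occurs for infinitely many $k$. Comparing second components in \eqref{eq:split}, we get an identity of formal power series in $t$:
$$\phi\Big[\log\Big(1+\sum t_jx_j\Big)\Big]_I=\Big[\log\Big(1+\sum t_jx'_j\Big)\Big]_{I'} .$$
In the logarithm, the coefficient of each nonconstant monomial $t^\alpha$ is a nonzero rational multiple of $x^\alpha$. This proves \eqref{eq:moments} for nonconstant monomials. For constants both sides vanish, and \eqref{eq:moments} follows by linearity.

Next, pair \eqref{eq:moments} with $\omega'=\psi\omega$. We obtain two expressions for a single functional on $A$:
\begin{equation}\label{eq:ell}
\ell(P)=\sum_{p\in I}\res_p\big(\pi(P)\,\omega\big)=\sum_{p\in I'}\res_p\big(\pi'(P)\,\omega'\big).
\end{equation}
Let $\mathfrak r=\{P:\ \ell(QP)=0\text{ for all }Q\in A\}$. Clearly $\ker\pi\subset\mathfrak r$. If $P\in\mathfrak r$, apply Lemma \ref{lem:sep} with $\xi_p=\pi(P)\omega$ on $I$ and $\xi_p=0$ on $Z\setminus I$. It gives $\pi(P)=0$. Thus $\mathfrak r=\ker\pi$, and in particular $\mathfrak r$ has infinite codimension.

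It follows that $I'$ is nonempty. Also $I'\ne Z'$, since otherwise the residue theorem would show that $\mathfrak r$ contains the preimage of the ideal of $M'$, which has finite codimension. The same application of Lemma \ref{lem:sep} on $X'$ now gives
$$\ker\pi=\mathfrak r=\ker\pi' .$$
The sections $(\omega,\eta_j)$ and $(\omega',\psi\eta_j)$ embed $X$ and $X'$ in the same projective superspace. We have shown that their intersections with the chart $\Spec A$ coincide. Each supercurve is the schematic closure of this intersection, because a regular function that vanishes on a dense open set is zero. We obtain an isomorphism $f:X\to X'$ with $f^*x'_j=x_j$.

It remains to identify $\phi$. Use $f$ to identify $X'$ with $X$, so that $Z'=Z$ and $\pi'=\pi$. Regard $\omega$ and $\omega'$ as meromorphic sections of $\K$, with polar divisors $M$ and $M'$. By \eqref{eq:ell} and Lemma \ref{lem:sep}, the section
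$$1_I(p)\,\omega-1_{I'}(p)\,\omega'$$
is independent of $p\in Z$ and is regular on $U$. Compare a point of $I$ with a point of $Z\setminus I$. Since $\omega\ne0$, exactly one of the two lies in $I'$. There are thus two possibilities.

In the first, $I'=I$ and $\omega'=\omega$. Then $M'=M$, and \eqref{eq:moments} reads $\phi[u]_I=[u]_I$ for $u\in\O(U)$.

In the second, $I'=Z\setminus I$ and $\omega'=-\omega$. The displayed section is then $\omega$, so $M=M'=0$. Now $[u]_I+[u]_{I'}=0$ for $u\in\O(U)$, and \eqref{eq:moments} reads $\phi[u]_I=-[u]_I$.

The classes $[u]_I$ exhaust $\g$. Indeed, $\g$ is generated by principal parts supported on $I$, and each of these comes from $\O(U)$ because $I\neq Z$. Hence $\phi=\pm f_*$.

Finally, $\pm f_*$ determines the action of $f$ on $V'$ up to sign. By very ampleness it determines $f$.
\end{proof}

By Bertini's theorem, canonical summands exist in every degree strictly between $0$ and $\deg\K(M)$. Taking $\Omega$ to be everything, we get

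\begin{Cor}[\bf Torelli's Theorem]\label{cor:torelli}
Let $\K(M)$ and $\K'(M')$ be very ample, and let $0<n<\deg\K(M)$. Every isomorphism $\Jac(X,M)\to\Jac(X',M')$ that carries $W_n$ onto a translate of $W'_n$ is, up to sign, induced by a unique isomorphism $(X,M)\to(X',M')$.
\end{Cor}

\begin{Rem}
Very ampleness cannot simply be omitted. Let $X$ be the super Riemann surface over $\C$ defined by a theta characteristic $E$ without sections. Pullback from $C$ identifies $(\Jac(X),W_n)$ with the corresponding pair for $C$, so $E$ is not recovered. On the other hand, the filtration in the proof of Lemma \ref{lem:ample} shows that on any super Riemann surface $\K(M)$ is very ample once $\deg M\ge g+2$.

For $q=0$ and $M=0$, Theorem \ref{thm:torelli}, applied at a general point of $W_n$ with $1\le n\le g-1$, gives the theorems of Torelli and Martens for non-hyperelliptic curves.
\end{Rem}

\section{Jacobi Inversion}

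From now on $M=0$. We say that a generic divisor of degree $n$ is equivalent to an effective one if, for some nonempty Zariski open subset of $\Pic^n(\bar X)$, all classes on $X$ lying over it are effective. The least such $n$ is $n_{gen}(X)$.

Let $q\ge2$. Filtering by powers of $\J$ and applying Riemann--Roch on $C$, we find for a line bundle $\L$ of degree $n$ on $\bar X$ that
\begin{equation}\label{eq:chi}
\chi(\L_\ev)=\chi(\L_{\mathrm{odd}})=2^{q-1}(n+1-g)-2^{q-2}e=2^{q-1}(n-d).
\end{equation}
This suggests that inversion becomes possible as soon as $n>d$. A typical line bundle pulled back from $C$ is far from having the expected cohomology, however, so we shall need divisors with nilpotent terms in their equations.

Call $E$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(i)] $E$ is general among bundles on $C$ of its rank and degree;
\item[(ii)] $E$ is semistable and $q=2$;
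\item[(iii)] $E$ is semistable and $e\ge8gq$.
\end{enumerate}
In genus zero, semistable bundles are general, so in (iii) we may assume $g\ge1$.

\subsection{Degenerations}

In this subsection $B=\C$. Write $X(E)$ for the split supercurve $(C,\bigwedge E)$, and $X(L_1,\dots,L_q)$ when $E$ is a sum of line bundles $L_i$.

An effective divisor of degree one has a local equation $z-c-\nu(\theta)$, with $c\in\C$ and $\nu$ even and nilpotent. These divisors form an irreducible variety $S$. We consider sums $D$ of $n$ of them with distinct supports, and \emph{general} refers to the variety $S^n$. For $x\in C$, define a sheaf of meromorphic functions
$$\O(D;x)=\O(D)+\J^q(D+x).$$
Here $\J^q=\det E$ is a line bundle on $C$. We shall use three conditions on $D$:
\begin{enumerate}
\item[(A)] $h^1(\O(D))=0$;
\item[(B)] $h^0(\O(D))=1$;
\item[(C)] $h^0(\O(D;x))=1$ for some $x\in|D|$.
\end{enumerate}
Each says that a cohomology group has its least possible dimension. By semicontinuity, a condition that holds for one $D$ of degree $n$ holds for a general one, and we then say that it \emph{holds in degree $n$}. In the case of (C), symmetry shows that a general $D$ satisfies it for all $x\in|D|$.

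Call a sequence of integers $b=(b_1,\dots,b_q)$, with sum $s$, \emph{balanced} if $0\le 2b_i\le s+1$ for all $i$. Write $b-1$ for $(b_1-1,\dots,b_q-1)$.

\begin{Lem}\label{lem:reduce}
Let $q\ge2$ and let $E$ be admissible. There are line bundles $L_i$ on $C$, of degrees $-a_i$ with $\sum a_i=e$, having the following properties.
\begin{enumerate}
\item If $e\le0$, all $a_i\le0$. If $e\ge0$, then $a$ is balanced. If $e\ge q$, then $a-1$ is balanced as well.
\item Let $n\ge g$. Suppose that on $X(L_1,\dots,L_q)$, condition \emph{(A)} holds in degree $n>d$, or \emph{(B)} or \emph{(C)} holds in degree $n\le d$. Then the same is true on every supercurve with conormal bundle $E$.
\end{enumerate}
\end{Lem}

\begin{proof}
In a family of supercurves with reduced curve $C$, a divisor on one fibre extends to nearby fibres: use the same equations in relative coordinates. The three conditions therefore pass from a special fibre to the general one. The Rees algebra of $\J$ gives a family with general fibre $X$ and special fibre $X(E)$. So it is enough to treat $X(E)$.

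In case (i), choose the $a_i$ to differ from one another by at most one. Then (1) holds, and (2) follows from the irreducibility of the moduli stack of bundles on $C$.

In case (ii), choose the $a_i$ in the same way, with $L_1\otimes L_2=\det E$. The even parts of $\O(D)$ and $\O(D;x)$ depend only on $\det E$. Their odd part is $E\otimes\O_C(D|_C)$, whose Euler characteristic is $2(n-d)$. Since $n\ge g$, the line bundle $\O_C(D|_C)$ is general of its degree. By a theorem of Raynaud \cite[\S1.6]{R}, the tensor product of a semistable bundle of rank two with a general line bundle of any given degree has $h^0=0$ or $h^1=0$. This proves (2).

In case (iii), we may assume $q\ge3$. Put $\mu=e/q$ and $k=\lceil\mu\rceil-2g$, and let $L$ have degree $-k$. The bundle $E^*\otimes L$ is semistable of slope greater than $2g-1$, hence globally generated. So $q-1$ general sections of it are everywhere independent. It follows that $E$ has a filtration whose quotients are line bundles $L_i$ with
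$$a_1=\dots=a_{q-1}=k,\qquad a_q=e-(q-1)k\ge k\ge1 .$$
Since $E$ specializes to $\bigoplus L_i$, (2) holds. Moreover
$$e-2a_q=2(q-1)k-q\mu\ge(q-2)\mu-4g(q-1)\ge4g(q-3)\ge q-3 .$$
This says that $a-1$ is balanced, and then so is $a$.
\end{proof}

Now let $X=X(L_1,\dots,L_q)$. Choose $i\ne j$ and $p\in C$, and let $X^+$ be obtained by replacing $L_i,L_j$ with $L_i(p),L_j(p)$. We call this a \emph{modification} at $p$. The two supercurves agree away from $p$. Let $z$ be a coordinate centered at $p$, let $\theta_k$ generate $L_k$ there, and let $D_\lambda$ be the divisor on $X$ with equation $z-\lambda\theta_i\theta_j$, for $\lambda\in\C$.

\begin{Lem}\label{lem:modify}
Let $\F$ be a coherent sheaf on $X$, identified with $\O_X$ near $p$. Let $\F^+$ be obtained by replacing $\O_X$ with $\O_{X^+}$ there. For all but finitely many $\lambda$,
$$h^k(\F(D_\lambda))\le h^k(\F^+),\qquad k=0,1 .$$
In particular, if \emph{(A)}, \emph{(B)} or \emph{(C)} holds in degree $n$ on $X^+$, it holds in degree $n+1$ on $X$.
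\end{Lem}

\begin{proof}
The subspace $\F(D_\lambda)/\F$ of $\F(2p)/\F$ is free over the Grassmann algebra on the $\theta_k$ with $k\neq i,j$. A basis is
$$\frac1z+\frac{\lambda\theta_i\theta_j}{z^2},\quad\frac{\theta_i}z,\quad\frac{\theta_j}z,\quad\frac{\theta_i\theta_j}z .$$
As $\lambda\to\infty$, this subspace tends to the one in which the first element is replaced by $\theta_i\theta_j/z^2$. That limit is $\F^+/\F$. The rank of the connecting map from the subspace to $H^1(\F)$ is lower semicontinuous, and the inequalities follow. For the last assertion, choose the divisor on $X^+$ away from $p$.
\end{proof}

\subsection{The inversion theorem}

If a balanced sequence has sum $s\ge2$, its two largest entries are positive, and lowering each by one leaves it balanced. Indeed, any other positive entry $b_i$ satisfies $3b_i\le s$, so $2b_i\le s-1$. Therefore:
\begin{equation}\label{eq:graph}
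\parbox{0.8\textwidth}{A balanced sequence of sum $s$ can be reduced to zero, or to a sequence with a single nonzero entry $1$, by lowering two distinct entries by one $\lfloor s/2\rfloor$ times.}
\end{equation}

\begin{Thm}[\bf Jacobi Inversion]\label{thm:jacobi}
Let $X$ be a supercurve of dimension $1|q$ over $B$, with $q\ge2$. Then
$$n_{gen}(X)\ge g+\max(0,\lfloor e/2\rfloor),$$
and equality holds if $E$ is admissible.
\end{Thm}

\begin{proof}
Line bundles and effective divisors on $\bar X$ are the same as those on the ordinary nonreduced curve $(C,\O_{\bar X,\ev})$. So $\Pic^n(\bar X)$ is a smooth irreducible variety, and the effective divisors of degree $n$ form a smooth variety mapping to it. The differential of this Abel map at $D$ is the connecting map $(T_D)_\ev\to H^1(\O)_\ev$. Its cokernel is $H^1(\O(D))_\ev$.

If $n\le d$, this cokernel is nonzero for every $D$, by \eqref{eq:chi} and the fact that $\O(D)$ has an even section. If $n<g$, it surjects onto $H^1(C,\O_C(D|_C))\ne0$. In either case the Abel map is not dominant, by generic smoothness. This gives the inequality.

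Now put $n=g+\max(0,\lfloor e/2\rfloor)$, and suppose that (A) holds on $\bar X$ in degree $n$. The Abel map is then smooth at a general $D$. So there is a nonempty Zariski open set of effective classes on $\bar X$ with $H^1=0$. For any line bundle on $X$ lying over this set, all sections lift from $\bar X$. Such a line bundle has an even section that is not nilpotent, and so is effective.

It remains to prove (A). By Lemma \ref{lem:reduce} we may work on $X(L_1,\dots,L_q)$. If $e\ge0$, use \eqref{eq:graph} to perform $\lfloor e/2\rfloor$ modifications, after which every product of distinct $L_i$ has degree at least $-1$. If $e\le0$, this is true already. Let $D_0$ be the pullback of a general effective divisor of degree $g$ on $C$. On the modified supercurve, $\O(D_0)$ is a direct sum of line bundles on $C$, each general of degree at least $g-1$. So $h^1(\O(D_0))=0$, and Lemma \ref{lem:modify} finishes the proof.
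\end{proof}

\begin{Rem}
Rothstein and Rabin showed that inverting all divisors can require a larger degree than inverting a generic one. If all test algebras are allowed, and $E$ is semistable with $e>0$, the degree required is exactly $2d+1=2g-1+e$. For $n>2d$, every $\L$ of degree $n$ on $\bar X$ has $H^1(\J\L)=H^1(\L)=0$. So the sections of $\L|_C$ lift, and $W_n$ is everything. For $n\le2d$, subtracting an effective divisor from $\K$ gives a class of degree $n$ with $H^1\ne0$. Its universal first-order deformation is not effective. Otherwise, as in Lemma \ref{lem:span}, some divisor in the class would span $H^1(\O)$.
\end{Rem}

\section{The Theta Divisor}

In this section $g\ge1$. We show that a general effective divisor of degree at most $d$ does not move, and that, with one exception in the degree, it is a canonical summand. The first two propositions concern split supercurves over $\C$.

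\begin{Prop}\label{prop:B}
Let $X=X(L_1,\dots,L_q)$, where $q\ge0$, $\deg L_i=-a_i\le-1$, and $a$ is balanced. Let $N$ be a line bundle of degree zero on $C$. Then a general $D$ of degree $\lfloor d\rfloor$ satisfies $h^0(\O(D)\otimes N)=h^0(C,N)$. In particular \emph{(B)} holds in degree $\lfloor d\rfloor$.
\end{Prop}

\begin{proof}
Use \eqref{eq:graph} to perform $\lfloor e/2\rfloor$ modifications, at general points. The resulting bundles $L_i^+$ have degree $0$ or $-1$, and each one of degree $0$ has been modified at least once. Since $g\ge1$ and the points are general, the product of $N$ with any nonempty set of the $L_i^+$ has negative degree or is nontrivial. So it has no sections.

A line bundle $N_1$ on $C$ of degree at most zero has $h^1(N_1)\ge g-1$. Hence $h^0(N_1(D_0))=h^0(N_1)$ for a general effective $D_0$ of degree $g-1$ on $C$. On the modified supercurve we therefore have $h^0(\O(D_0)\otimes N)=h^0(C,N)$. Lemma \ref{lem:modify} gives the required upper bound on $X$, and the opposite inequality is clear.
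\end{proof}

Let $s$ be a local equation of $D$, and $z$ a coordinate centered at $x$. The quotient $\O(D;x)/\O(D)$ is spanned by $\theta_1\cdots\theta_q/(zs)$. The image of this element in $H^1(\O(D))$ pairs with a section of $\K(-D)$ to give the value of that section at $x$. By Serre duality,
\begin{equation}\label{eq:C}
\parbox{0.8\textwidth}{$h^0(\O(D;x))=1$ if and only if $h^0(\O(D))=1$ and $\K(-D)$ has an even section that is nonzero at $x$.}
\end{equation}

Put $n_0=\lfloor d\rfloor$ if $q$ is even, and $n_0=\lceil d\rceil-1$ if $q$ is odd.

\begin{Prop}\label{prop:C}
Let $X=X(L_1,\dots,L_q)$, where $q\ge2$, $\deg L_i=-a_i$, and $a-1$ is balanced. Then \emph{(C)} holds in degree $n_0$.
\end{Prop}

\begin{proof}
We have $n_0=g-1+\lfloor q/2\rfloor+\lfloor(e-q)/2\rfloor$. By \eqref{eq:graph} and Lemma \ref{lem:modify}, we may assume that all $a_i$ equal $1$, except perhaps one that equals $2$. Replacing the exceptional $L_i$ by $L_i(p)$, with $p\notin|D|$, only enlarges $\O(D;x)$. So we may assume that all $a_i=1$.

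In this case we prove, by induction on $q\ge0$, that $h^0(\O(D;x))=1$ for some $D$ of degree $g-1+\lfloor q/2\rfloor$ and some $x\in C$, with $x\in|D|$ if $q\ge2$. For $q=0$ and $q=1$, take $D$ and $x$ general on $C$. The sheaf $\O(D;x)$ is then $\O_C(D+x)$ or $\O_C(D)\oplus L_1(D+x)$, and it has $h^0=1$.

Let $q\ge2$ and $X_-=X(L_3,\dots,L_q)$. By induction and \eqref{eq:C}, there is a divisor $D_-$ on $X_-$, of degree $g-2+\lfloor q/2\rfloor$, such that $h^0(\O(D_-;p))=1$ for general $p\in C$. Fix such a point $p\notin|D_-|$ for which the degree zero bundles
$$L_1(p),\qquad L_2(p),\qquad L_1\otimes L_2(2p)$$
are nontrivial. By Proposition \ref{prop:B}, after moving $D_-$ we may also assume that $\O(D_-)\otimes N$ has no sections when $N$ is any of these three.

Pull $D_-$ back to $X$, and put $D=D_-+D_\lambda$, where $D_\lambda$ has equation $z-\lambda\theta_1\theta_2$ at $p$ and $\lambda\neq0$ is general. Lemma \ref{lem:modify} gives $h^0(\O(D))=1$.

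We now construct a section of $\K(-D)$ that is nonzero at $p$. Write $\K_-$ for the Berezinian of $X_-$, so that
$$\K=\K_-\otimes(L_1\otimes L_2)^{-1}\otimes\textstyle\bigwedge(L_1\oplus L_2).$$
By \eqref{eq:C}, there is an even section $\omega_-$ of $\K_-(-D_-)$ that is nonzero at $p$. By Serre duality and the choice of $D_-$,
$$H^1\big(\K_-(-D_-)\otimes(L_1\otimes L_2)^{-1}(-2p)\big)=0 .$$
Hence $\K_-(-D_-)\otimes(L_1\otimes L_2)^{-1}$ has an even section $\omega_+$ which, in the local trivialization at $p$, satisfies $\omega_+\equiv-z\omega_-/\lambda$ modulo $z^2$. Together, $\omega_+$ and $\omega_-$ define a section $\omega$ of $\K(-D_-)$ on $X$. Near $p$,
$$\omega=\omega_++\theta_1\theta_2\,\omega_-\equiv-(z-\lambda\theta_1\theta_2)\,\omega_-/\lambda\pmod{z^2}.$$
Since $z^2=(z-\lambda\theta_1\theta_2)(z+\lambda\theta_1\theta_2)$, the section $\omega$ is divisible by the equation of $D_\lambda$, and the quotient is nonzero at $p$. By \eqref{eq:C}, $h^0(\O(D;p))=1$.
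\end{proof}

We return to an arbitrary base $B$. Let $W_n^\circ\subset W_n$ consist of the effective classes $\L$ with $h^0(\bar\L)=1$.

\begin{Thm}\label{thm:theta}
Let $g\ge1$ and $q\ge2$, let $E$ be admissible with $e\ge\max(q,3)$, and let $1\le n\le d$.
\begin{enumerate}
\item $W_n^\circ$ is a nonempty locally closed submanifold of $\Pic^n(X)$, of codimension
$$2^{q-1}(d-n)+1\ \big|\ 2^{q-1}(d-n).$$
If $e$ is even, $\Theta=W_d^\circ$ is a hypersurface of codimension $1|0$, and a general line bundle of degree $d$ has no cohomology.
\item Suppose that $q$ is even or $n<d$. Let $X'$ be a second supercurve of dimension $1|q$ satisfying the hypotheses above. If an isomorphism $\phi$ of Jacobians carries a nonempty open piece of $W_n^\circ$ onto an open piece of a translate of $W_n'^\circ$, then $\phi=\pm f_*$ for a unique isomorphism $f:X\to X'$.
\end{enumerate}
\end{Thm}

\begin{proof}
In positive genus a general bundle is semistable. So by Lemma \ref{lem:ample}, $\K$ is very ample and $\Jac(X)$ is a Lie supergroup over $B$. By Lemma \ref{lem:reduce} and Propositions \ref{prop:B} and \ref{prop:C}, condition (B) holds on $\bar X$ in degree $\lfloor d\rfloor$, and (C) holds in degree $n_0$. Removing summands of degree one from $D$ shows that they also hold in all smaller positive degrees. In particular $W_n^\circ$ is nonempty.

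Near a point $\bar\L$ of $W_n^\circ$, the cohomology of a local universal line bundle is computed, compatibly with base change, by a map of free modules
$$\vartheta:\O_{\Pic}\to\O_{\Pic}^{a|b}$$
that vanishes at $\bar\L$. Here $a|b$ is the dimension of $H^1(\bar\L)$, given by \eqref{eq:chi}. A nearby class is effective exactly when $\vartheta$ vanishes on it. The differential of $\vartheta$ at $\bar\L$ is the map $H^1(\bar X,\O)\to H^1(\bar\L)$ induced by the section of $\bar\L$, and this is surjective. So $W_n$ coincides near $\bar\L$ with a submanifold of codimension $a|b$. If $n=d$, then $\vartheta$ is a single even function, and the cohomology vanishes wherever $\vartheta$ is invertible. This proves (1).

Under the hypothesis of (2), this local description shows that $\Phi$ matches effective classes over some open set $\Omega$ meeting $W_n^\circ$. Any effective divisor can be perturbed to one with distinct points, so $\Omega$ contains the class of a general divisor $\bar D$ on $\bar X$. Since $n\le n_0$, we have $h^0(\O(\bar D;x))=1$ for all $x\in|\bar D|$. By \eqref{eq:C}, a general even section of $\K(-\bar D)$ is nonzero at every point of $|\bar D|$. Lift it to a section $\omega\in V$. The part of the divisor of $\omega$ supported on $|\bar D|$ is a canonical summand lifting $\bar D$, because $0<n<2d$. Theorem \ref{thm:torelli} now applies.
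\end{proof}

\begin{Rem}
We do not know whether (2) holds for odd $q\ge3$ and $n=d$, although Corollary \ref{cor:torelli} does cover that case. The analogous statement for $q=1$ is false. Let $g\ge5$ and $X=X(E)$, with $E$ a general line bundle of degree zero. Then $\K$ is very ample, by Lemma \ref{lem:ample}. But $\Jac(X)=\Jac(C)\times\C^{0|g-1}$, and near a general point $W_{g-1}$ is the product of the classical theta divisor with $\C^{0|g-1}$. This does not depend on $E$.
\end{Rem}

\section{A Jacobian without Theta Functions}

A \emph{generic SKP curve}, in the terminology of \cite{BR}, is a $1|1$ supercurve whose conormal bundle is nontrivial of degree zero. Its Jacobian is a compact supermanifold of dimension $g|g-1$. Bergvelt and Rabin constructed theta functions on it when the even period matrix is symmetric, and asked whether it always has an ample line bundle.

\begin{Thm}\label{thm:nonproj}
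Let $C$ have genus $g\ge2$, and suppose that $\Jac(C)$ has Picard number one, as it does for very general $C$. Let $E$ be a nontrivial line bundle of degree zero on $C$, and let $B=\C[\beta_1,\beta_2]$ with $\beta_1,\beta_2$ odd. There is a supercurve $X$ over $B$ with $\bar X=X(E)$ such that every line bundle on $\Jac(X)$ has Chern class zero. In particular $\Jac(X)$ is not projective.
\end{Thm}

\begin{proof}
Choose holomorphic differentials $\omega_1,\omega_2$ on $C$ without common zeros, a nonzero $\sigma\in H^0(K_C\otimes E)$, and a point $p$. Write
$$\sigma=s_2\omega_1-s_1\omega_2=\tilde s_2\omega_1-\tilde s_1\omega_2 ,$$
where the $s_i$ are sections of $E$ on the affine curve $C\setminus p$ and the $\tilde s_i$ are sections of $E$ near $p$. Then $\tilde s_i-s_i=v\omega_i$ for a meromorphic section $v$ of $K_C^{-1}\otimes E$. Choose a meromorphic section $w$ of $E^{-1}$ with $\res_p(w\sigma)\ne0$.

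Trivialize these bundles near $p$ using coordinates $z,\theta$. Let $X$ be obtained from $X(E)\times\Spec B$ by regluing at $p$: a function on $C\setminus p$ is declared regular at $p$ when its image under the automorphism
$$\gamma=(1+\beta_2w\,\partial_\theta)(1+\beta_1\theta v\,\partial_z)$$
is regular. Let $k_i$ be an integral of a differential of the second kind whose only pole is at $p$, chosen so that $k_i-w\tilde s_i$ is regular there. The multivalued function
$$F_i=\int\omega_i+\beta_1\theta s_i+\beta_2\beta_1k_i$$
satisfies
$$\gamma F_i=\int\omega_i+\beta_1\theta\tilde s_i+\beta_2\beta_1(k_i-w\tilde s_i).$$
So $F_i$ is holomorphic on $X$, with constant additive periods
$$y_i=[\omega_i]+\beta_2\beta_1[dk_i]\in H^1(C,B_\ev).$$
It follows that $y_i$ maps to zero in $\g=H^1(X,\O)$. On the other hand, the bilinear relations on $C$ give
\begin{equation}\label{eq:cup}
y_1\cup y_2=\pm2\pi i\,\beta_2\beta_1\res_p(k_2\omega_1-k_1\omega_2)=\pm2\pi i\,\beta_2\beta_1\res_p(w\sigma)\ne0 .
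\end{equation}

The real torus $T=(\Gamma\otimes\mathbb R)/\Gamma$ lies in the group of $B$-points of $\Jac(X)$, and it maps diffeomorphically onto $\Jac(C)$. Regard $y_1,y_2$ as constant vector fields on $T$ with coefficients in $B_\ev$. They vanish in $\g$, so by the chain rule they annihilate the restriction to $T$ of every local holomorphic function on $\Jac(X)$.

Let a line bundle on $\Jac(X)$ have transition functions $G_{\alpha\beta}$, and let $\rho_\alpha$ be a subordinate partition of unity on $T$. The connection forms $\sum_\alpha\rho_\alpha\,d\log G_{\alpha\beta}$ vanish on $y_1$ and $y_2$. These vector fields commute, so the curvature vanishes on the pair $(y_1,y_2)$. Averaging over $T$ gives $c(y_1,y_2)=0$, where the Chern class $c$ is viewed as an alternating form on $\Gamma$. Since $\Jac(C)$ has Picard number one, $c$ is a multiple of the cup product. By \eqref{eq:cup}, $c=0$.
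\end{proof}

For $g\ge5$ and general $E$, the supercurve just constructed has very ample Berezinian, by Lemma \ref{lem:ample}. Its Jacobian has no polarization, yet by Corollary \ref{cor:torelli} the pair $(\Jac(X),W_{g-1})$ determines it.

\end{document}
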